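# The Spectral Dimension of Dynamical Random Simplicial Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion on dynamical random simplicial complexes with constant fitness, that is, on random Apollonian networks and random $d$-trees. We prove that the integrated density of states of the Laplacian is asymptotic to $c\,x^{d_s/2}$ at the bottom of the spectrum, and that the lowest eigenvalues converge when multiplied by $n^{2/d_s}$. The spectral dimension $d_s$ is determined by a distributional fixed point equation with a unique solution. For Apollonian networks, the relation $d_s\simeq d$ observed numerically by Millán, Torres and Bianconi is not an identity: $5/2\le d_s<3$ when $d=3$, whereas $d_s=2d-4+o(1)$ as $d\to\infty$.

## 1 Introduction

Gluing simplices together one at a time produces networks that are scale-free, small-world and locally dense. Bianconi and Rahmede [4] proposed such processes as models of *emergent geometry*, in which a space arises from a purely combinatorial growth rule. Fountoulakis, Iyer, Mailler and Sulzbach [8] introduced a general class of these models and determined the limiting degree distribution. For random Apollonian networks, the diameter [7] and the largest adjacency eigenvalues [9] are also understood.

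#### Diffusion on growing complexes

Since these graphs have logarithmic diameter, volume growth does not assign them a finite dimension. The physics literature uses the *spectral dimension* $d_s$ instead. It is defined by the requirement that the proportion of Laplacian eigenvalues below $x$ scales as $x^{d_s/2}$. It governs the return probability of the random walk, and its position relative to $2$ and $4$ is predicted to decide whether oscillators on the network synchronise [17].

Simulations indicate that $d_s$ is finite [18]. For Apollonian networks built from $d$-simplices, Millán, Torres and Bianconi [16] measured $d_s=3.02(4)$ for $d=3$ and $d_s=3.96(8)$ for $d=4$, and proposed that $d_s\simeq d$. In [17] they predicted a spectral gap of order $n^{-2/d_s}$. Bianconi and Dorogovtsev [3] treated the *deterministic* Apollonian networks by renormalisation, finding $d_s=3.738\ldots$ for $d=3$ and $d_s\sim 2d\log d$, and observed numerically that randomness lowers the value. We are not aware of a proof that the random Apollonian network or the random $d$-tree has a spectral dimension.

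The closest rigorous work concerns fractals. Kigami and Lapidus [14] derived spectral asymptotics from a renewal equation. Hambly [11] and Croydon and Hambly [6] extended this to random recursive fractals using branching processes, and we use their idea in Section 4.3. In those settings the scaling of resistances is known in advance. Random conductances on a deterministic fractal homogenise to a deterministic limit, as shown by Kumagai and Kusuoka [15] and recently by Cao, Jiao and Qiu [5].

Here the geometry is random at every scale. The limiting conductances remain random and their exponent is an unknown of the problem, as for the random metrics of Khristoforov, Kleptsyn and Triestino [13].

### 1.1 Definition of the model: the homogeneous dynamic simplicial complex

Start from a $(d-1)$-simplex on $\sigma=\{1,\dots,d\}$. At each step, choose a $(d-1)$-face uniformly and *subdivide* it: add a new vertex $v$, and the $d$ faces obtained by replacing one vertex of the chosen face by $v$. In Model **A** the chosen face is kept, and in Model **B** it is removed. From now on, *face* means $(d-1)$-face.

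We consider Model **A** with $d\ge2$, the random $d$-tree, and Model **B** with $d\ge3$, the random Apollonian network. These are the models of [8] with constant fitness, and the network geometries of [4] with flavour $0$ and $-1$ at infinite temperature. Put

$$\lambda=d\ \text{ in Model A},\qquad \lambda=d-1\ \text{ in Model B},\qquad b=\lambda+1 .$$

A subdivided face has $b$ *children*, where in Model **A** the retained face counts as child $d+1$. Let $G_n$ be the underlying graph after $n$ steps.

#### Some more notation

A *network* on a finite set is a quadratic form $A(\varphi)=\sum_e c_e(\nabla_e\varphi)^2$ with *conductances* $c_e\ge0$. The sum is over pairs $e=\{x,y\}$, and $\nabla_e\varphi=\varphi(x)-\varphi(y)$. A graph is a network with unit conductances on its edges. The *trace* of $A$ on a subset is the network $g\mapsto\min\{A(\varphi):\varphi\text{ extends }g\}$.

We write $K$ for the complete graph on $d$ vertices. For a network $A$ on $\sigma$, let $\ell(A)$ and $\|A\|$ be the best constants in $\ell(A)K\le A\le\|A\|K$. A random network on $\sigma$ is *symmetric* if its law is invariant under permutations of $\sigma$. Its mean is then a multiple of $K$. Positive constants $c,C$ may change from line to line.

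### 1.2 Main results, Part I: Convergence of the Effective Conductances

**Theorem 1.1.** *There is $\theta\in(0,1)$ such that $n^{-\theta}$ times the trace of $G_n$ on $\sigma$ converges in probability to a random network whose conductances are almost surely positive.*

### 1.3 The companion fixed point equation

Subdivide $\sigma$ by $v$. For $i\le d$, let $\sigma_i$ be $\sigma$ with $v$ in place of $i$, and in Model **A** let $\sigma_{d+1}=\sigma$. Place a network $A_i$ with conductances $c^i$ on $\sigma_i$. Let $R(A_1,\dots,A_b)$ be the trace of their sum on $\sigma$. By the star–mesh formula its conductances are

$$c'_{xy}=\sum_{i:\,x,y\in\sigma_i}c^i_{xy}+\frac{a_xa_y}{a},\qquad a_x=\sum_{i\le d,\ i\ne x}c^i_{vx},\qquad a=\sum_{x\in\sigma}a_x, \tag{1}$$

with $0/0=0$. The first sum has $\lambda-1$ terms. Consider the recursive distributional equation (see [1] for background)

$$\Phi\overset{d}{=}e^{-\gamma\tau}R(\Phi_1,\dots,\Phi_b), \tag{2}$$

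where $\tau$ is standard exponential, the $\Phi_i$ are copies of $\Phi$, and all are independent. A *solution* consists of $\gamma>0$ and the law of a symmetric network $\Phi$ with $\mathbb E\Phi=K$ and finite moments of all orders.

**Proposition 1.2.** *Equation (2) has exactly one solution, and $\theta=\gamma/\lambda$.*

For any solution we have $\mathbb Ea=d(d-1)$, and $\sum_{x\ne y}a_xa_y/a=a-\sum_xa_x^2/a$. Taking expectations in (2) therefore gives

$$\lambda-\gamma=1+q,\qquad q:=\frac{\mathbb E\big[\sum_xa_x^2/a\big]}{\mathbb Ea}\in\Big[\frac1d,1\Big]. \tag{3}$$

Thus $q$ is a size-biased probability that two independent walks from $v$ first hit $\sigma$ at the same vertex. We define

$$d_s:=\frac{2}{1-\theta}=\frac{2\lambda}{1+q}.$$

### 1.4 Main results, Part II: The Spectral Dimension

Let $0=\omega_0<\omega_1\le\cdots$ be the eigenvalues of the Laplacian of $G_n$, and let $\hat\omega_k$ be those of the normalised Laplacian.

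**Theorem 1.3.**

*(a) There is a deterministic function $\mathcal N$ such that, for each $x\geq 0$, almost surely $n^{-1}\#\{k:\omega_k\le x\}\to\mathcal N(x)$. For some $c_*\in(0,\infty)$,*

$$\mathcal N(x)\sim c_*\,x^{d_s/2}\qquad\text{as }x\downarrow0 .$$

*The same holds for the $\hat\omega_k$, with constant $(2d)^{d_s/2}c_*$.*

*(b) For each $k\ge1$ there is a random variable $\xi_k\in(0,\infty)$ such that $n^{2/d_s}\omega_k\to\xi_k$ and $n^{2/d_s}\hat\omega_k\to\xi_k/(2d)$ in probability.*

In particular, the relaxation time of the random walk, divided by $n^{2/d_s}$, has a positive finite limit.

**Corollary 1.4.** *Let $p_t$ be the transition probabilities of the rate-one simple random walk on $G_n$. Almost surely $n^{-1}\sum_xp_t(x,x)\to\bar p(t)$, where*

$$\bar p(t)\sim c_*\Gamma(1+d_s/2)\,(2d/t)^{d_s/2}\qquad\text{as }t\to\infty.$$

*Every Benjamini–Schramm limit of $(G_n)$ is almost surely transient.*

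**Theorem 1.5.** *We have $\lambda<d_s<2\lambda d/(d+1)$, and $d_s=2\lambda-2+o(1)$ as $d\to\infty$. In Model **B**,*

$$\tfrac52\le d_s<3\ \text{ for }d=3,\qquad d_s>d\ \text{ for }d\ge13,\qquad d_s=2d-4+o(1).$$

#### Outline of the paper

In Section 2 we deduce Theorem 1.5 from the fixed point equation.

Section 3 proves Theorem 1.1 and Proposition 1.2. We construct a solution of (2) by compactness and compare the graph with it by a strong maximum principle. Conductances are not bounded below on the relevant scale, and we deal with this using the fact that an edge lies in several faces.

Section 4 proves Theorem 1.3 and Corollary 1.4. A face containing $n$ vertices has conductance of order $n^\theta$, so the walk should leave it in time $n^{1-\theta}$. The main work is to show that rare bottlenecks do not change this.

Three technical lemmas are proved in the appendix.

## 2 Discussion and Examples

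### 2.1 Low dimensions

By Lemma 3.2 below, all $a_x$ are positive, so $q<1$. Equality $q=1/d$ would force $a_1=a_2$ almost surely. However, $a_1-a_2$ is a sum of independent terms, one of which is the non-degenerate variable $c^2_{v1}$. Hence $1/d<q<1$, which is the first assertion of Theorem 1.5.

When $\lambda=2$, Lemma 3.1 and uniqueness give $\gamma\ge1-(2-1/d)^{-1}$. This yields $5/2\le d_s<3$ for the planar Apollonian network, and $12/5\le d_s<8/3$ for the random $2$-tree.

Local limits of planar graphs are recurrent when the degrees are bounded [2] or have an exponential tail [10]. The planar Apollonian network has a polynomial degree tail, and Corollary 1.4 shows that its limit is transient.

### 2.2 High dimensions

*Proof of the remaining assertions of Theorem 1.5.* Assume that $m:=\lambda-1\ge11$, and put $r=(\sqrt m+1)^2/(2m-1)$, so that $r<0.8874$. For the conductances $c_{xy}$ of $\Phi$ and distinct $x,y,z$, let

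$$B=\mathbb Ec_{xy}^2,\qquad D=\tfrac12\mathbb E(c_{zx}-c_{zy})^2,\qquad Y=\tfrac12\mathbb E(a_x-a_y)^2=(d-2)D+B-1 .$$

By (3), $\mathbb Ee^{-2\gamma\tau}\le1/(2m-1)$.

The first sum in (1) has second moment $m(B+m-1)\le m(B+d-2)$. Since $\sum_{x\ne y}(a_xa_y/a)^2\le\sum_xa_x^2$, the last term in (1) has second moment at most $B+d-2$. Minkowski's inequality and (2) give $B\le r(B+d-2)$.

In $c'_{zx}-c'_{zy}$, the linear terms have second moment $2((m-1)D+B-1)\le2Y$. The remaining term is $(a_z/a)(a_x-a_y)$. Averaging over $z$ bounds its second moment by $2Y/(d-2)$. Hence $(d-2)D\le rY$, and so

$$B\le\frac{r(d-2)}{1-r},\qquad Y\le\frac{B}{1-r}\le70(d-2).$$

Let $V=\sum_x(a_x-a/d)^2$. Then

$$\mathbb EV=(d-1)Y\le70(d-1)^2,\qquad q=\frac1d+\frac{\mathbb E[V/a]}{d(d-1)} .$$

Since $V/a\le\sqrt V$, we obtain $q<10/d$. In Model **B** this gives $d_s>d$ for $d\ge13$.

For the asymptotics it suffices to prove that $\mathbb E[V/a]=o(d)$. For fixed $\varepsilon\in(0,1/4)$,

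$$\mathbb E[V/a]\le70/\varepsilon+9d\,\mathbb P(a<\varepsilon d^2)^{1/2}.$$

The variable $a$ is a sum of $d$ independent copies of $e^{-\gamma\tau}S$, where $S=\sum_yc'_{xy}$ is independent of $\tau$. We have $\mathbb ES\ge(d-1)(d-2)$ and $\mathbb ES^2\le(d-1)^2(1+2\gamma)B=O(d^4)$. The Paley–Zygmund inequality gives $\mathbb P(S\ge d^2/4)\ge c_0$, with $c_0>0$ independent of $d$. As $\gamma\le d$,

$$\mathbb P(a<\varepsilon d^2)\le\big(1-c_0(1-(4\varepsilon)^{1/d})\big)^d\longrightarrow(4\varepsilon)^{c_0}.$$

Letting $\varepsilon\to0$ completes the proof. ∎

#### Further Discussion

We do not have a closed formula for $d_s$. Our bounds do not decide the sign of $d_s-d$ in Model **B** for $4\le d\le12$, which includes the threshold case $d=4$ of [16]. Non-constant fitness is not treated here, since the proof uses the symmetry between the vertices of a face.

## 3 Convergence of the effective conductances

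### 3.1 Embedding in continuous time

Index the faces $\sigma_u$ by words $u$ over $\{1,\dots,b\}$, with $\sigma_\emptyset=\sigma$, and give them independent standard exponential lifetimes $\tau_u$. The face $u$ is born at time $\beta_u$, the sum of the lifetimes of its strict ancestors. At time $\beta_u+\tau_u$ it is subdivided by a vertex $v_u$ and replaced by its children.

At time $t$, let $\mathcal A_t$ be the set of living faces, $n(t)$ the number of subdivisions so far, $\mathcal E_t$ the graph viewed as a network, and $P_t$ its trace on $\sigma$. Write $\mathbb E_t$ for expectation given the history up to time $t$.

At the $n$-th jump time $t_n$ the graph is $G_n$. As $|\mathcal A_t|=1+\lambda n(t)$ is a Yule-type process, $e^{-\lambda t}n(t)$ is bounded in every $L^p$ and has a positive almost sure limit.

Let $\mathcal E_u$ be the part of the current graph formed by the edges of $\sigma_u$ and the edges created by subdividing $u$ and its descendants. Call an edge *inner* if it is not contained in $\sigma$. We use two elementary facts.

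**(E1)** Every edge lies in a living face, and every inner edge lies in at least $d-1$ living faces. Indeed, a new edge lies in $d-1$ children, and an old edge of a subdivided face lies in $\lambda-1\ge1$ children.

**(E2)** If no member of a set $U$ of faces is an ancestor of another, then $\sum_{u\in U}\mathcal E_u\le C\mathcal E_t$. Indeed, the edges created below different members of $U$ are distinct. Also, if $u$ is a child of $w$, then $K(\varphi|_{\sigma_u})\le Cs_w(\varphi)$, where

$$s_w(\varphi)=\sum_{x\in\sigma_w}(\varphi(v_w)-\varphi(x))^2,\qquad \sum_ws_w\le\mathcal E_t .$$

### 3.2 Solutions of the fixed point equation

Put $\gamma_+=\lambda-1-1/d$. The next two lemmas are proved in the appendix.

**Lemma 3.1.** *Equation (2) has a solution. If $\lambda=2$, then for each $\gamma_1<1-(2-1/d)^{-1}$ it has one with $\gamma\ge\gamma_1$.*

**Lemma 3.2.** *For any solution, all conductances of $\Phi$ are almost surely positive, and $\mathbb P(\ell(\Phi)<\varepsilon)\le C_\alpha\varepsilon^\alpha$ for every $\alpha\in(0,1/\gamma)$.*

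Fix any solution, and put $J=d\lambda-2$. By (3), $\gamma\le\gamma_+<d-1$, and therefore

$$\frac{\gamma\lambda}{\lambda-\gamma}\le\lambda\Big(\frac{d\lambda}{d+1}-1\Big)<\lambda(d-1)\le J .$$

We may thus fix $\alpha<1/\gamma$ with

$$\alpha(d-1)>1,\qquad \alpha J>\frac{\lambda}{\lambda-\gamma}. \tag{4}$$

Call a family of random networks on $\sigma$ *admissible* if each moment of $\|A\|$ is bounded over the family and $\mathbb P(\ell(A)<\varepsilon)\le C\varepsilon^\alpha$ uniformly. Constants below are uniform over such families. By (4), if $A_1,\dots,A_{d-1}$ are independent and admissible, then

$$\mathbb E\big(\ell(A_1)+\dots+\ell(A_{d-1})\big)^{-1-\eta_0}\le C\quad\text{for some }\eta_0>0. \tag{5}$$

By Kolmogorov's extension theorem, we can attach copies $\Phi_u$ of $\Phi$ to the faces so that $\Phi_u=e^{-\gamma\tau_u}R(\Phi_{u1},\dots,\Phi_{ub})$. Here the marked subtrees of any generation are i.i.d. and independent of the earlier lifetimes. Write $\Phi=\Phi_\emptyset$ and $X_t=e^{-\gamma t}P_t$.

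For networks $A^u$, $u\in\mathcal A_s$, let $R_s(A)$ be the trace on $\sigma$ of $\sum_uA^u(\varphi|_{\sigma_u})$. Given the history up to time $s$, the living faces start independent copies of the whole construction, which we denote by a superscript $u$. Then

$$\Phi=e^{-\gamma s}R_s\big((\Phi^u)\big),\qquad X_{s+t}\le e^{-\gamma s}R_s\big((X^u_t)\big). \tag{6}$$

The inequality holds because every edge at time $s+t$ belongs to at least one copy.

In Lemmas 3.3 and 3.4 and Proposition 3.5, the $A^u$ are i.i.d. copies of an admissible network $A$, independent of the history up to time $s$.

**Lemma 3.3.** *We have $cP_s\le\mathbb E_sR_s(A)\le CP_s$.*

*Proof.* Fix $g$. For the upper bound, use the minimiser for $P_s(g)$ as a test function and apply (E2).

For the lower bound, let $h$ be the minimiser for $R_s(A)(g)$. Put $L_e=\sum_u\ell(A^u)$, summed over the living faces containing $e$. Then $R_s(A)(g)\ge\sum_eL_e(\nabla_eh)^2$. For an inner edge, Cauchy–Schwarz, (E1) and (5) give

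$$(\nabla_e\mathbb E_sh)^2\le\mathbb E_s[L_e(\nabla_eh)^2]\;\mathbb E_s[1/L_e]\le C\,\mathbb E_s[L_e(\nabla_eh)^2].$$

For the other edges the same bound holds because $\nabla_eh$ is deterministic. Summing gives $P_s(g)\le\mathcal E_s(\mathbb E_sh)\le C\,\mathbb E_sR_s(A)(g)$. ∎

Put $M_s=\mathbb E_s\Phi$. By (6) and Lemma 3.3,

$$cX_s\le M_s\le CX_s . \tag{7}$$

It follows that *the family $(X_s)_{s\ge0}$ is admissible*. The moment bounds follow from Jensen's inequality. If $\ell(X_s)<\varepsilon$, then $M_s(g)\le C\varepsilon K(g)$ for some non-constant $g$ determined by the history. By Markov's inequality, $\ell(\Phi)\le2C\varepsilon$ then has conditional probability at least $1/2$, and Lemma 3.2 gives the tail bound.

### 3.3 The influence of a single face

Condition on the history up to time $s$, and fix $g$ with $K(g)=1$. For each inner edge, order the living faces containing it cyclically. The *block* $B(u)$ consists of $u$ and, for each inner edge of $\sigma_u$, the next $d-2$ faces in that order. Blocks have bounded size, and each face lies in boundedly many blocks.

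Let $h$ be the minimiser for $R_s(A)(g)$. Let $h_u$ be the minimiser when $A^w$ is replaced by $K$ for all $w\in B(u)$. Put

$$I_u=\sum_{w\in B(u)}K(h_u|_{\sigma_w}),\qquad Z_u=1+\sum_{w\in B(u)}\|A^w\| .$$

The variable $I_u$ is independent of the networks in $B(u)$.

**Lemma 3.4.**

*(i) $I_u\le CZ_u^2\sum_{w\in B(u)}K(h|_{\sigma_w})$.*

*(ii) $cP_s(g)\le\sum_u\mathbb E_sI_u\le CP_s(g)$.*

*(iii) Suppose that one network $A^u$ is replaced by an admissible $\tilde A^u$, where the pair $(A^u,\tilde A^u)$ is independent of the other networks. Then $R_s(A)(g)$ changes by at most*

$$\min\big\{Y_uI_u,\ C(\|A^u\|+\|\tilde A^u\|)\big\},$$

*where $Y_u$ is independent of $I_u$ and has a bounded moment of some order greater than $1$.*

*Proof.* Take two connected networks on the same vertices, with conductances $C_e$ and $C'_e$, and let $h,h'$ be their minimising extensions of $g$. For a pair $f$, let $\psi$ vanish on $\sigma$ and satisfy $\sum_eC_e\nabla_e\psi\nabla_e\varphi=\nabla_f\varphi$ for all $\varphi$ vanishing on $\sigma$. Then $r_f=\nabla_f\psi$ is the effective resistance across $f$ with $\sigma$ shorted. The maximum principle gives $|\nabla_e\psi|\le r_f$. Taking $\varphi=h-h'$ and using harmonicity of $h$ and $h'$, we get

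$$|\nabla_f(h-h')|\le r_f\sum_e|C_e-C'_e|\,|\nabla_eh'| . \tag{8}$$

Apply (8) to $h$ and $h_u$. For every edge $f$ of a face in $B(u)$,

$$|\nabla_fh|\le C(1+Z_ur_f)\sqrt{I_u}. \tag{9}$$

If $f\subset\sigma$ then $r_f=0$. If $f$ is an inner edge of $\sigma_u$, then $r_f\le1/L_{u,f}$. Here $L_{u,f}$ is the sum of $\ell(A^w)$ over $u$ and the $d-2$ faces following it around $f$.

Exchanging the two networks in (8) gives (i), because the resistance across an edge of the block is then at most $1$.

For (ii), choose a constant $\Lambda$ so that, with probability at least $1/2$, we have $\Lambda^{-1}K\le A^w\le\Lambda K$ throughout $B(u)$. This event is independent of $I_u$, and on it (i) gives $I_u\le C\sum_{w\in B(u)}A^w(h|_{\sigma_w})$. Summing over $u$ and applying Lemma 3.3 proves the upper bound.

By (5), (9) and Hölder's inequality, $(\nabla_f\mathbb E_sh)^2\le C\,\mathbb E_sI_u$ for $f\subset\sigma_u$. Since $P_s(g)\le\mathcal E_s(\mathbb E_sh)$, the lower bound follows.

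For (iii), mark the modified quantities with a tilde, and let $c_f,\tilde c_f$ be the conductances of $A^u,\tilde A^u$. By harmonicity, the change equals

$$\sum_{f\subset\sigma_u}(\tilde c_f-c_f)\,\nabla_fh\,\nabla_f\tilde h .$$

The maximum principle bounds both gradients by a constant, which gives the second bound. For the first, apply (9) to $h$ and $\tilde h$, and use $c_fr_f\le1$ and $\tilde c_f\tilde r_f\le1$. This gives the claim with

$$Y_u=C(Z_u+\tilde Z_u)^2\Big(1+\sum_{f\subset\sigma_u\text{ inner}}\big(L_{u,f}^{-1}+\tilde L_{u,f}^{-1}\big)\Big).$$

The moment bound follows from (5) and Hölder's inequality. ∎

**Proposition 3.5.** *Let $(A^u,\tilde A^u)$ be i.i.d. copies of a pair $(A,\tilde A)$ of admissible networks.*

*(a) If $K(g)=1$, the conditional variance of $R_s(A)(g)$ is at most $CP_s(g)$.*

*(b) If $\mathbb P(A\ne\tilde A)\le\delta$, then $\mathbb E_sR_s(\tilde A)\le\mathbb E_sR_s(A)+C\delta^\eta P_s$, for a fixed $\eta>0$.*

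*(c) If $\tilde A\le A$ and $\mathbb P(\tilde A\le A-\zeta K)\ge\pi$, where $\zeta,\pi>0$, then $\mathbb E_sR_s(\tilde A)\le\mathbb E_sR_s(A)-cP_s$, with $c=c(\zeta,\pi)>0$.*

*Proof.* (a) By the Efron–Stein inequality, the variance is at most the sum over $u$ of the mean squared change caused by resampling $A^u$. Multiplying the two bounds in Lemma 3.4(iii) shows that each term is at most $C\,\mathbb E_sI_u$. Now apply Lemma 3.4(ii).

(b) Let each face independently use $\tilde A^u$ with probability $z$, and $A^u$ otherwise. These mixtures form an admissible family. The derivative in $z$ of the expected trace is the sum over $u$ of the expected change caused by switching the face $u$. By Lemma 3.4 and Hölder's inequality, it is at most

$$\sum_u\mathbb E_s\big[Y_u\mathbf 1_{A^u\ne\tilde A^u}\big]\,\mathbb E_sI_u\le C\delta^\eta P_s(g).$$

Integrate over $z\in[0,1]$.

(c) Call $u$ *good* if $\tilde A^u\le A^u-\zeta K$ and $\|A^u\|\le\Lambda$. For large $\Lambda$ this has probability at least $\pi/2$. Using $h$ as a test function, and then Lemma 3.4(i),

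$$R_s(A)(g)-R_s(\tilde A)(g)\ge\zeta\sum_{u\text{ good}}K(h|_{\sigma_u})\ge c\sum_uI_u\,\mathbf 1\{\text{all faces in }B(u)\text{ are good}\}.$$

Each event on the right is independent of $I_u$, and its probability is bounded below. Lemma 3.4(ii) completes the proof. ∎

### 3.4 A strong maximum principle

We need one algebraic lemma, proved in the appendix.

**Lemma 3.6.** *Let $\Delta\ne0$ be a positive semidefinite form on $\mathbb R^\sigma$ that vanishes on constants. There are a finite sequence of subdivisions of $\sigma$ and, on each resulting face $u$, a copy $\Delta^u$ of $\Delta$ with permuted coordinates, such that $\sum_u\Delta^u(\varphi|_{\sigma_u})>0$ for all non-constant $\varphi$.*

Say that $Y_t\to Y$ *locally uniformly in probability* if $\sup_{T\le t\le T+1}|Y_t-Y|\to0$ in probability as $T\to\infty$.

**Theorem 3.7.** *There is a constant $\kappa\in(0,\infty)$ such that $X_t\to\kappa\Phi$ locally uniformly in probability.*

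*Proof.* By (6) and Proposition 3.5(a), $M_s\to\Phi$ in $L^2$. Together with (7), this shows that

$$\kappa:=\inf\{x:\mathbb P(X_t\le x\Phi)\to1\text{ as }t\to\infty\}$$

is positive and finite.

*Step 1. For every $\zeta>0$, $\mathbb P(X_t\le\kappa\Phi-\zeta K)\to0$.*

Suppose that this probability is at least $\pi>0$ for arbitrarily large $t$. Take such a $t$ and $x\in(\kappa,\kappa+1)$. Let $A=x\Phi$ on the event $\{X_t\le x\Phi\}$, and $A=x\Phi+X_t$ otherwise. These networks form an admissible family, and $X_t\le A$. Put $\delta=\mathbb P(X_t\not\le x\Phi)$.

Apply Proposition 3.5(c) to $A$ and $X_t$, and Proposition 3.5(b) to $x\Phi$ and $A$. For all $s$,

$$e^{-\gamma s}\,\mathbb E_sR_s\big((X_t^u)\big)\le xM_s-(c-C\delta^\eta)X_s,$$

with $c,C$ independent of $x$ and $t$. If $C\delta^\eta\le c/2$, then by (7) the right-hand side is at most $(x-c')M_s$, where $c'\in(0,1)$ is also independent of $x$ and $t$.

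Choose $x=\kappa+c'/2$, and then choose $t$ so large that $C\delta^\eta\le c/2$. Let $s\to\infty$. By (6), Proposition 3.5(a) and $M_s\to\Phi$,

$$\mathbb P\big(X_{s+t}\le(\kappa-c'/4)\Phi\big)\to1 .$$

This contradicts the definition of $\kappa$.

*Step 2. $\Delta_t:=\kappa\Phi-X_t\to0$ in probability.*

Otherwise, by tightness, $\Delta_t$ converges in law along a subsequence to a limit that is not almost surely zero. This limit is positive semidefinite by the definition of $\kappa$, and its law is invariant under permutations. Its support therefore contains some $\Delta\ne0$ together with all permutations of $\Delta$.

Apply Lemma 3.6 to $\Delta$. The resulting set of faces equals $\mathcal A_1$ with positive probability, and positive definiteness modulo constants is an open condition. Hence, for some $\zeta>0$ and all large $t$ in the subsequence, with probability bounded below,

$$e^{-\gamma}\sum_{u\in\mathcal A_1}\Delta_t^u(\varphi|_{\sigma_u})\ge\zeta K(\varphi|_\sigma)\qquad\text{for all }\varphi .$$

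Take for $\varphi$ the minimiser for $R_1((\Phi^u))(g)$. By (6), $\kappa\Phi(g)\ge X_{t+1}(g)+\zeta K(g)$ for all $g$. This contradicts Step 1.

Finally, $P_t$ is non-decreasing in $t$. Convergence on fine finite grids therefore gives local uniformity. ∎

*Proof of Theorem 1.1 and Proposition 1.2.* Theorem 3.7 holds for any solution of (2). Since $\Phi$ is non-degenerate and has mean $K$, the theorem determines $\gamma$, $\kappa$ and the law of $\Phi$. This proves uniqueness.

Next, $t_n-\lambda^{-1}\log n$ converges almost surely. Local uniformity thus shows that $n^{-\gamma/\lambda}P_{t_n}$ converges in probability to a positive random multiple of $\Phi$. Its conductances are positive by Lemma 3.2. ∎

## 4 The bottom of the spectrum

#### Proof Overview

We first prove a Poincaré inequality whose constant has a moment of order greater than $d_s/2$. This reduces the low eigenvalues to a finite-dimensional problem, to which Theorem 3.7 applies. We then write the eigenvalue counting function as a sum over faces. The same moment bound shows that small faces make a negligible contribution.

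### 4.1 A Poincaré inequality

Let $u_0,\dots,u_m$ be a line of descent. Its *side faces* are the $m\lambda$ children of $u_0,\dots,u_{m-1}$ that are not on the line. Recall that $J=d\lambda-2$.

**Lemma 4.1.** *Delete fewer than $J$ side faces. The union of the remaining side faces is connected, and it stays connected when $\sigma_{u_0}$ is added.*

*Proof.* Suppose that either union is disconnected. Colour one component red and all other vertices blue. Every side face that sees both colours has been deleted.

Consider the simplices $S_i=\sigma_{u_i}\cup\{v_{u_i}\}$ for $i<m$. One of them has at least $d$ red vertices, and one has at most one. The number of red vertices changes by at most one from $S_i$ to $S_{i+1}$, so it takes every value $r\in\{1,\dots,d\}$.

If $2\le r\le d-1$, all $\lambda$ side faces in the corresponding simplex see both colours. If $r\in\{1,d\}$, at least $\lambda-1$ of them do. So at least $(d-2)\lambda+2(\lambda-1)=J$ side faces were deleted, a contradiction. ∎

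Work at time $t$. Let $P_u$ be the trace of $\mathcal E_u$ on $\sigma_u$, and put $\ell_u=\ell(P_u)\ge1$. Let $n_u$ be the number of vertices created by subdividing $u$ and its descendants.

For $|u|\ge d$, let $S(u)$ be the set of side faces of the line from the $d$-th ancestor of $u$ down to $u$. The *anchor* $x_u$ is the first vertex of a face $w\in S(u)$ that maximises $\ell_w$.

For $j\ge d$, let $V_j=\sigma\cup\{v_w:|w|<j\}$. Define $\Pi_j\varphi=\varphi$ on $V_j$. For $|w|\ge j$, define $\Pi_j\varphi(v_w)=\varphi(x_u)$, where $u$ is the prefix of $w$ of length $j$. Thus $\Pi_j\varphi$ depends only on $\varphi|_{V_j}$.

Write $\|\cdot\|_2$ for the $\ell^2$ norm on vertices. Let $\omega^D_1\le\omega^D_2\le\cdots$ be the Laplacian eigenvalues with Dirichlet conditions on $\sigma$, and take non-existent eigenvalues to be $+\infty$.

By (4) we may fix $p$ with $\lambda/(\lambda-\gamma)<p<\alpha J$. Then

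$$\rho:=\frac{b}{1+p(\lambda-\gamma)}<1 .$$

**Proposition 4.2.** *For $j\ge d$ there is a random $H_j(t)$ such that $\|\varphi-\Pi_j\varphi\|_2^2\le H_j(t)\,\mathcal E_t(\varphi)$ for all $\varphi$, and*

$$\mathbb E\sup_{T\le t\le T+1}H_j(t)^p\le C+C\rho^je^{p(\lambda-\gamma)T}.$$

*Moreover, $\mathbb E\,\omega_1^D(t)^{-p}\le Ce^{p(\lambda-\gamma)t}$.*

*Proof.* If $|u|>d$, let $u^-$ be the parent of $u$, and put

$$S^+(u)=S(u)\cup S(u^-),\qquad D_u=\varphi(x_u)-\varphi(x_{u^-}).$$

If $|u|=d$ and $\varphi$ vanishes on $\sigma$, put $S^+(u)=S(u)$ and $D_u=\varphi(x_u)$.

Let $\ell^*_u$ be the $J$-th smallest of the $\ell_w$, $w\in S^+(u)$. Delete the faces with $\ell_w<\ell_u^*$. Since $|S(u)|=d\lambda>J$, the faces that define the anchors remain. Lemma 4.1 then joins $x_u$ to $x_{u^-}$, or to $\sigma$ when $|u|=d$, by a path of bounded length in the remaining faces. As $\ell_wK(\varphi|_{\sigma_w})\le\mathcal E_w(\varphi)$,

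$$D_u^2\le\frac{C}{\ell_u^*}\sum_{w\in S^+(u)}\mathcal E_w(\varphi).$$

Each face lies in boundedly many sets $S^+(u)$. By (E2),

$$\sum_{|u|=i}n_uD_u^2\le CQ_i\,\mathcal E_t(\varphi),\qquad Q_i:=\max_{|u|=i}\frac{n_u}{\ell_u^*},$$

where only faces born by time $t$ are included.

Next, $(\varphi(v_w)-\varphi(x_w))^2$ is at most $C$ times the sum of $s_{w'}(\varphi)$ over $w$ and its $d$ nearest ancestors $w'$. The sum of these squares over $w$ is therefore at most $C\mathcal E_t(\varphi)$. Telescoping along ancestral lines and using Minkowski's inequality, we may take

$$H_j^{1/2}=C+C\sum_{i>j}Q_i^{1/2}.$$

If $\varphi$ vanishes on $\sigma$, then also $\|\Pi_d\varphi\|_2^2\le C(1+Q_d)\mathcal E_t(\varphi)$. Hence $(\omega_1^D)^{-1/2}\le C+C\sum_{i\ge d}Q_i^{1/2}$.

It remains to estimate $Q_i$. Condition on the lifetimes of the strict ancestors of $u$. The subtrees of $u$ and of the faces in $S^+(u)$ are then independent, and $\beta_w\le\beta_u$ for every $w\in S^+(u)$.

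Each $\ell_w$ is non-decreasing in time. At time $\max(T,\beta_w)$ it is at least $e^{\gamma(T-\beta_u)}$ times a copy of $\ell(X_z)$, for some $z\ge0$. By admissibility, the conditional probability that $\ell^*_u<\varepsilon e^{\gamma(T-\beta_u)}$ at some time in $[T,T+1]$ is at most $C\varepsilon^{\alpha J}$.

The conditional $p$-th moment of $n_u$ at time $T+1$ is at most $Ce^{p\lambda(T-\beta_u)}$. Since $p<\alpha J$, independence gives

$$\mathbb E\sup_{T\le t\le T+1}Q_i^p\le C\sum_{|u|=i}\mathbb Ee^{p(\lambda-\gamma)(T-\beta_u)}=C\rho^ie^{p(\lambda-\gamma)T}.$$

Minkowski's inequality in $L^{2p}$ proves both assertions. ∎

### 4.2 Convergence of the low eigenvalues

**Proposition 4.3.** *For $k\ge1$, both $e^{(\lambda-\gamma)t}\omega_k(t)$ and $e^{(\lambda-\gamma)t}\omega^D_k(t)$ converge locally uniformly in probability. The limits lie in $(0,\infty)$ and tend to infinity with $k$.*

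*Proof.* The numbers $(\omega_k^D)^{-1/2}$ are the successive max–min values of $\|\varphi\|_2/\mathcal E_t(\varphi)^{1/2}$ over functions vanishing on $\sigma$. For $\omega_k^{-1/2}$, use functions modulo constants and the quotient norm. In both cases, replacing $\|\varphi\|_2$ by $\|\Pi_j\varphi\|_2$ changes each value by at most $H_j^{1/2}$.

The modified problem is a problem on $V_j$. Its energy is the trace of $\mathcal E_t$ on $V_j$, which equals $\sum_{|u|=j}P_u$ up to bounded terms. By Theorem 3.7, this energy multiplied by $e^{-\gamma t}$ converges to

$$\kappa\sum_{|u|=j}e^{-\gamma\beta_u}\Phi_u(\varphi|_{\sigma_u}),$$

which is positive definite modulo constants.

The squared norm in the modified problem is

$$\sum_{x\in V_j}\varphi(x)^2+\sum_{|u|=j}n_u\,\varphi(x_u)^2 .$$

Each $e^{-\lambda t}n_u$ converges almost surely. The anchors stabilise in probability. Indeed, the limits of $e^{-\gamma t}\ell_w$, $w\in S(u)$, are conditionally independent with continuous laws, and hence distinct.

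So the modified values, multiplied by $e^{-(\lambda-\gamma)t/2}$, converge locally uniformly in probability. Letting $j\to\infty$ and using Proposition 4.2, the original values converge to finite limits. These limits tend to zero as $k\to\infty$, because the modified values vanish for $k>|V_j|$.

To see that the limits are positive, choose $k+1$ faces $u$ of one generation. Below each, take the descendant $w=u12\cdots d$, which has no vertex in common with $\sigma_u$. Consider the indicator of $\sigma_w$ on $V_{|w|}$, extended harmonically. These $k+1$ functions vanish on $\sigma$ and have disjoint, non-adjacent supports. Each has energy $O(e^{\gamma t})$ in probability and squared norm at least $n_w$. Hence $\omega_k$ and $\omega_k^D$ are $O(e^{-(\lambda-\gamma)t})$ in probability. ∎

*Proof of Theorem 1.3(b).* For $\omega_k$, evaluate Proposition 4.3 at $t_n$ and use $(\lambda-\gamma)/\lambda=2/d_s$.

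For $\hat\omega_k$, the squared norm becomes $\sum_{\{x,y\}}(\varphi(x)^2+\varphi(y)^2)$, summed over edges. On each edge, replace the value at the older endpoint by the value at the younger one, ordering $\sigma$ arbitrarily. This changes the norm by at most $\mathcal E_t(\varphi)^{1/2}$.

The resulting norm has weight $2d$ outside $\sigma$ and bounded weights on $\sigma$. Bounded weights on $\sigma$ do not affect the limits in the preceding proof, which gives the claim. ∎

For the Dirichlet problems, the last comparison gives the deterministic bound

$$\big|(\hat\omega_k^D)^{-1/2}-\sqrt{2d}\,(\omega_k^D)^{-1/2}\big|\le1 . \tag{10}$$

### 4.3 The density of states

*Proof of Theorem 1.3(a).* Let $N_t(x)=\#\{k:\omega_k^D(t)\le x\}$. By interlacing, it differs from $\#\{k:\omega_k(t)\le x\}$ by at most $d$.

Deleting the row and column of $v_\emptyset$ from the Dirichlet Laplacian leaves the direct sum of the Dirichlet Laplacians of the children. Let $\chi_x(t)$ be $N_t(x)$ minus the sum of the children's counts, with $\chi_x(t)=0$ before the first subdivision. By interlacing, $\chi_x(t)\in\{0,1\}$. Telescoping gives

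$$N_t(x)=\sum_{u:\,\beta_u\le t}\chi_{x,u}(t-\beta_u),$$

where $\chi_{x,u}$ is computed in the subtree of $u$.

The faces form a non-lattice general branching process with $b$ children per individual and Malthusian parameter $\lambda$. We use Nerman's theorem ([19]; see [12, Section 5] for characteristics depending on descendants). It states that, for a bounded characteristic $\chi$ given by the subtree at each age, the average of $\chi_u(t-\beta_u)$ over the individuals born by time $t$ converges almost surely to $\lambda\int_0^\infty e^{-\lambda z}\mathbb E\chi(z)\,dz$. There are $1+bn(t)$ such individuals, so

$$\frac{N_t(x)}{n(t)}\to\mathcal N(x):=b\lambda\int_0^\infty e^{-\lambda z}\,\mathbb E\chi_x(z)\,dz .$$

Write $x=e^{-(\lambda-\gamma)w}$, so that $x^{d_s/2}=e^{-\lambda w}$. Then

$$x^{-d_s/2}\mathcal N(x)=b\lambda\int_{-w}^\infty e^{-\lambda y}\,\mathbb E\chi_x(w+y)\,dy . \tag{11}$$

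Apply Proposition 4.3 to the root and to its children. It shows that $\chi_x(w+y)$ converges in probability as $w\to\infty$, except for the countably many $y$ that correspond to atoms of the limiting eigenvalues. By Proposition 4.2,

$$\mathbb E\chi_x(w+y)\le\mathbb P\big(\omega_1^D(w+y)\le x\big)\le\min\{1,\,Ce^{p(\lambda-\gamma)y}\}.$$

Since $p(\lambda-\gamma)>\lambda$, dominated convergence shows that (11) tends to a finite limit $c_*$.

To see that $c_*>0$, note that interlacing gives $N_{s+t}(x)\ge\sum_{u\in\mathcal A_s}N^u_t(x)$. Letting $s\to\infty$, the law of large numbers yields

$$\mathcal N(x)\ge\lambda e^{-\lambda t}\,\mathbb P\big(\omega_1^D(t)\le x\big).$$

Take $x=\Lambda e^{-(\lambda-\gamma)t}$. By Proposition 4.3, the probability exceeds $1/2$ for a suitable constant $\Lambda$ and all large $t$. Hence $c_*>0$.

The same application of Nerman's theorem gives a limit $\hat{\mathcal N}$ for the normalised Laplacian. By (10), $\hat{\mathcal N}(x)\sim c_*(2dx)^{d_s/2}$. ∎

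*Proof of Corollary 1.4.* We have $\sum_xp_t(x,x)=\sum_ke^{-t\hat\omega_k}$. So $\bar p$ is the Laplace transform of the limiting spectral distribution, and its asymptotics follow from the Abelian theorem.

The return probability at a fixed time is a uniform limit of local functions of the rooted graph. Hence $\mathbb Ep_t(o,o)=\bar p(t)$ in any Benjamini–Schramm limit. As $d_s>\lambda\ge2$, the expected Green function is finite. ∎

## 5 Appendix

### 5.1 Proof of Lemma 3.1

Extend $g$ to $v$ by its mean, and let $g_i$ be the restriction to $\sigma_i$. If $\sum_xg(x)=0$, then $K(g_i)=K(g)-(d+1)g(i)^2$ for $i\le d$. Therefore

$$K(g_i)\le K(g),\qquad\sum_{i\le b}K(g_i)=(1+\gamma_+)K(g),\qquad R(K,\dots,K)=(1+\gamma_+)K . \tag{12}$$

If $\lambda\ge3$, put $\gamma_1=\lambda-2$. If $\lambda=2$, the interval $(\gamma_+/2,\ 1-(1+\gamma_+)^{-1})$ is non-empty, and it suffices to consider $\gamma_1$ in it. In both cases $\gamma_+<2\gamma_1$.

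Let $\nu$ be a symmetric law with mean $K$, and let the $A_i$ be independent with law $\nu$. Write $\mathbb ER(A_1,\dots,A_b)=r(\nu)K$. By (1) and (12), $\lambda-1\le r(\nu)\le1+\gamma_+$. Define

$$\gamma(\nu)=\max\{\gamma_1,\,r(\nu)-1\},\qquad\varepsilon(\nu)=1-\frac{r(\nu)}{1+\gamma(\nu)}\in[0,1].$$

Let $\mathcal T\nu$ be the law of $e^{-\gamma(\nu)\tau}R(A_1,\dots,A_b)+\varepsilon(\nu)K$. It is symmetric with mean $K$.

For integers $k\ge2$, put $m_k(\nu)=\sup_{K(g)=1}\mathbb EA_1(g)^k$. Expanding the $k$-th power of the bound $R(A_1,\dots,A_b)(g)\le\sum_iA_i(g_i)$ and using (12) gives

$$m_k(\mathcal T\nu)\le\frac{1+\gamma_+}{1+2\gamma_1}\,m_k(\nu)+F_k\big(m_2(\nu),\dots,m_{k-1}(\nu)\big),$$

where $F_k$ is a polynomial with non-negative coefficients. The first coefficient is less than $1$. We can therefore choose constants $b_k\ge1$ successively so that $\mathcal T$ preserves the set of symmetric laws with mean $K$ and $m_k\le b_k$ for all $k$.

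This set is non-empty, convex and weakly compact. The map $\mathcal T$ is continuous on it, by (1) and uniform integrability. The Schauder–Tychonoff theorem provides a fixed point $\nu$.

It remains to show that $\varepsilon(\nu)=0$. For $\lambda\ge3$ this follows from $r(\nu)\ge\lambda-1$. Suppose that $\lambda=2$ and $\varepsilon(\nu)>0$. Then $\gamma(\nu)=\gamma_1$ and $A_i\ge\varepsilon(\nu)K$. Taking inverses on vectors with sum zero, symmetry gives $\mathbb EA_i^{-1}=wK^{-1}$ for some $w\in(0,\infty)$.

Thomson's principle states that $R(A_1,\dots,A_b)^{-1}(j)$ is the minimum of $\sum_iA_i^{-1}(j_i)$ over decompositions of $j$ into vectors $j_i$ with sum zero on $\sigma_i$. Use the decomposition that is optimal for $(K,\dots,K)$. By (12) and the fixed point property,

$$w\le\frac{w}{(1-\gamma_1)(1+\gamma_+)}<w,$$

a contradiction. ∎

### 5.2 Proof of Lemma 3.2

Let $\pi$ be the probability that a given conductance of $\Phi$ vanishes. Suppose that $c'_{xy}=0$ in (1). Then $c^i_{xy}=0$ for a fixed child $i$ containing $x$ and $y$, and one of $c^y_{vx}$, $c^x_{vy}$ vanishes. These three children are distinct, so $\pi\le\pi(1-(1-\pi)^2)$. Since $\pi<1$, we get $\pi=0$.

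Let $F(\varepsilon)=\mathbb P(\ell(\Phi)<\varepsilon)$, so that $F(0+)=0$. Any two children overlap and together cover $\sigma\cup\{v\}$. Hence $\ell(R(\Phi_1,\dots,\Phi_b))$ is at least a constant times the second largest of the $\ell(\Phi_i)$. As $b\ge3$, there is $C\ge1$ with

$$F(\varepsilon)\le b\int_0^\infty e^{-t}F(Ce^{\gamma t}\varepsilon)^2\,dt .$$

For $\varepsilon_0>0$, let $S=\sup_{\varepsilon\ge\varepsilon_0}\varepsilon^{-\alpha}F(\varepsilon)<\infty$. For $\delta>0$ and $x\ge\varepsilon_0$ we have $F(x)^2\le(F(\delta)S+\delta^{-\alpha})x^\alpha$. Therefore

$$S\le\frac{bC^\alpha}{1-\alpha\gamma}\big(F(\delta)S+\delta^{-\alpha}\big).$$

Choosing $\delta$ small bounds $S$ independently of $\varepsilon_0$. ∎

### 5.3 Proof of Lemma 3.6

Call a finite subdivision with permuted copies of $\Delta$ on its faces a *pattern*. Its *kernel* is the space of $\varphi$ on which the sum of these forms vanishes. Consider the patterns for which restriction to $\sigma$ is injective on the kernel. The undivided face is one of them.

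Among these, choose a pattern whose kernel has minimal dimension $k$, and identify this kernel with a subspace $H\subset\mathbb R^\sigma$. Then $k\le d-1$, and we must show that $k=1$.

Suppose that $k\ge2$, so that $d\ge3$. The space $H^\perp$ contains a non-zero vector with sum zero, so at least two coordinate vectors lie outside $H$.

Subdivide $\sigma$, and place a permuted copy of the pattern in each child, with kernel $H_i\subset\mathbb R^{\sigma_i}$. Write $e_x$ for the indicator of the vertex $x$. We can arrange that $e_v\notin H_2$ and $e_1,e_2\notin H_3$. Let

$$U=\{\varphi\in\mathbb R^{\sigma\cup\{v\}}:\ \varphi|_{\sigma_2}\in H_2,\ \varphi|_{\sigma_3}\in H_3\}.$$

Since $e_v\notin H_2$, restriction to $\sigma$ is injective on $U$. The new pattern is therefore of the required kind. Since $e_2\notin H_3$, restriction to $\sigma_2$ is also injective on $U$, so $\dim U\le k$. By minimality, the new kernel is all of $U$ and has dimension $k$, whichever permutation is used in $\sigma_1$.

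Take a non-constant $\varphi\in U$. Since $e_1\notin H_3$, its restriction to $\sigma_1$ is non-constant. This restriction lies in every permuted copy of $H$. But the permutations of a non-constant vector, together with the constants, span $\mathbb R^d$. So $H=\mathbb R^\sigma$, a contradiction. ∎
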